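\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{A short proof of intermediate growth for a family of Schreier graphs of a self-similar group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\gr}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diam}{\mathop{\rm Diam}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Bondarenko, Ceccherini-Silberstein, Donno and Nekrashevych attached a $4$-regular Schreier graph $X_\omega$ to each infinite binary sequence $\omega$, and showed that all these graphs have intermediate growth. We give a self-contained proof of this theorem in about one page, using only divisibility by powers of $2$. The proof also halves the exponent in their upper bound. A variant of it determines the growth of every $X_\omega$ exactly.
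\end{abstract}

\section{Introduction}

In \cite{BH}, I.~Benjamini and C.~Hoffman studied the graph obtained from the line $\Z$ by joining, for every $n\geq 1$, the consecutive odd multiples of $2^{n-1}$. They found a recursion for the distances $d(0,2^n)$, solved it exactly, and deduced that the graph has intermediate growth. In \cite{BCDN}, I.~Bondarenko, T.~Ceccherini-Silberstein, A.~Donno and V.~Nekrashevych placed this example in an uncountable family $X_\omega$, $\omega\in\{0,1\}^\infty$, consisting of the orbital Schreier graphs of a self-similar group $G$. They proved that every member of the family has intermediate growth. Their lower bound rests on the distance formula of \cite{BH}. Their upper bound $r^{\log r}$ (all logarithms are to base $2$) comes from rewriting the restrictions of a word in the generators of $G$ until at most one power of the second generator is left. Bondarenko \cite{Bon} extended this method, with unspecified constants in the exponent, to all groups generated by polynomial automata. We know of no other proof for the whole family. For later work on these graphs see \cite{MS,Vep}.

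The proof below needs no restrictions of group elements and no exact distances. The vertices of $X_\omega$ can be viewed as dyadic integers, and the \emph{level} of a vertex is the position of its first nonzero digit. The main point is that two vertices of different levels, both greater than $k(k+1)/2$, are at distance at least $2^k$. So a ball meets at most one high level, and its vertices can be counted directly. We obtain the following results:
\begin{itemize}
\item every $X_\omega$ has intermediate growth, and its balls of radius $r$ have $r^{(\frac12+o(1))\log r}$ vertices, uniformly in $\omega$ and in the center (Theorem~\ref{thm_main});
\item the growth of every $X_\omega$ is exactly $2^{\frac12(\log r-\log\log r)^2}$ (Theorem~\ref{thm_exact});
\item the classification of the graphs $X_\omega$ and of their automorphisms, also due to \cite{BCDN}, takes a few lines in the same coordinates (Theorem~\ref{thm_isom}).
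\end{itemize}
The proof of the first item is complete at the end of Section~\ref{sec_growth}. The last two sections are complements.

Several ideas come from earlier work. The dyadic description of the generators is in \cite{BCDN}. Lemma~\ref{lemma_diam} is the easy half of the recursion of \cite{BH}, and is analogous to the Frame--Stewart strategy for the Tower of Hanoi with four pegs \cite{FS}. Cutting a geodesic at a vertex of high level is also done in \cite{BH}. The alternative in Lemma~\ref{lemma_sep}, that a path either splits into two instances of a smaller problem or is long for a direct reason, parallels the lower bounds of M.~Szegedy \cite{Sze} and of X.~Chen and J.~Shen \cite{CS} for the same puzzle. Our contribution is to run this alternative on arbitrary pairs of vertices of different levels, and to combine it with the count in Lemma~\ref{lemma_count}. No result of the cited papers is assumed.

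\section{Definition of the graphs $X_\omega$ and dyadic coordinates}

Let $G$ be the group generated by the transformations $a$ and $b$ of finite and infinite binary words given by
\[
a(0w)=1w,\qquad a(1w)=0a(w),\qquad b(0w)=0b(w),\qquad b(1w)=1a(w).
\]
The \emph{Schreier graph} $\gr_n$ has vertex set $\{0,1\}^n$, and the \emph{orbital Schreier graph} $\gr_\omega$ has as vertex set the $G$-orbit of $\omega\in\{0,1\}^\infty$. In both, each vertex $v$ is joined to $a(v)$ by an \emph{$a$-edge} and to $b(v)$ by a \emph{$b$-edge}. The action of $G$ commutes with taking the prefix of a given length.

For $\omega=x_1x_2\ldots$, the graph $X_\omega$ has vertex set $\Z$. Its edges are all the pairs $(z,z+1)$ and, for each $n\geq1$, the pairs $(z,z+2^n)$ with
\begin{equation}\label{eq_X}
z+x_1+x_22+\cdots+x_n2^{n-1}\equiv 2^{n-1}\pmod{2^n}.
\end{equation}
A vertex that satisfies \eqref{eq_X} for no $n$ carries a loop.

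We identify the sequence $x_1x_2\ldots$ with the dyadic integer $\sum_i x_i2^{i-1}\in\Z_2$. The \emph{level} $\ell(v)$ of $v\in\Z_2$ is the position of the first letter $1$ in $v$, and $\ell(0)=\infty$. Thus $\ell(v)>n$ means that $2^n$ divides $v$.

\begin{prop}\label{prop_dyadic}
The generator $b$ preserves levels and fixes $0$, and
\[
a(v)=v+1\quad(v\in\Z_2),\qquad\qquad b(v)=v+2^{\ell(v)}\quad(v\neq0).
\]
The orbit of $\omega$ is $\omega+\Z$, and $z\mapsto\omega+z$ is an isomorphism from $X_\omega$ onto $\gr_\omega$.
\end{prop}
\begin{proof}
The rule for $a$ is binary addition of $1$ with carry. The rule for $b$ gives $b(0^\infty)=0^\infty$ and $b(0^{n-1}1w)=0^{n-1}1a(w)$. This proves the formulas, which show that the orbit is $\omega+\Z$. Condition \eqref{eq_X} says precisely that $\ell(\omega+z)=n$.
\end{proof}

From now on we work in $\gr_\omega$. Any two of its vertices differ by an ordinary integer. The \emph{span} of an edge $(u,v)$ is the absolute value $|u-v|$ of that integer. So an $a$-edge has span $1$, while a $b$-edge other than the loop joins two vertices of the same level $n$ and has span $2^n$.

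\section{Intermediate growth of the graphs $X_\omega$}\label{sec_growth}

We write $d$ for the graph distance and $B(\omega,r)$ for the ball of integer radius $r$ around $\omega$ in $\gr_\omega$. Since $\gr_v=\gr_\omega$ for every vertex $v$ of $\gr_\omega$, this covers all centers. The graph has \emph{intermediate growth} if $|B(\omega,r)|$ grows faster than every polynomial and slower than every exponential function. Put
\[
t_k=1+2+\cdots+k=\frac{k(k+1)}{2},\qquad t_0=0.
\]

\begin{lemma}\label{lemma_diam}
For every $k\geq1$ one has $\Diam(\gr_{t_k})\leq k2^{k-1}$.
\end{lemma}
\begin{proof}
The graph $\gr_1$ has diameter $1$. Let $k\geq2$ and $n=t_{k-1}$. The words $0^{n-1}1w$, with $w\in\{0,1\}^k$, form a cycle of $2^k$ $b$-edges in $\gr_{n+k}=\gr_{t_k}$. Any vertex reaches this cycle in at most $\Diam(\gr_n)$ steps: apply the generators that take its prefix of length $n$ to $0^{n-1}1$. By induction,
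\[
\Diam(\gr_{t_k})\leq 2\cdot(k-1)2^{k-2}+2^{k-1}=k2^{k-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma_sep}
Let $k\geq0$. If two vertices $u,v$ of $\gr_\omega$ have different levels, both greater than $t_k$, then $d(u,v)\geq2^k$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\geq1$. Take such a pair $u,v$ at the least possible distance, and a geodesic between them. Every interior vertex has level at most $t_k$, for otherwise it would form a closer pair with $u$ or with $v$.

Suppose that some interior vertex $w$ has level greater than $t_{k-1}$. This level differs from $\ell(u)$ and $\ell(v)$, so by induction $d(u,v)=d(u,w)+d(w,v)\geq2^{k-1}+2^{k-1}$.

Otherwise all interior vertices have level at most $t_{k-1}$. The first and last edges change the level, so they are $a$-edges. Hence every edge of the geodesic has span at most $2^{t_{k-1}}$. But $u-v$ is a nonzero multiple of $2^{t_k}$, so there are at least $2^{t_k-t_{k-1}}=2^k$ edges.
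\end{proof}

\begin{lemma}\label{lemma_count}
If $B(\omega,r)$ meets at most one level greater than $n\geq0$, then $|B(\omega,r)|\leq(2r+1)^2\,2^n$.
\end{lemma}
\begin{proof}
The edges inside the ball whose span exceeds $2^n$ all have the same span $s$ (put $s=0$ if there are none). Following a geodesic from $\omega$, we can write each vertex of the ball as $\omega+ps+q$, with integers $|p|\leq r$ and $|q|\leq r2^n$.
\end{proof}

\begin{thm}\label{thm_main}
For every $\omega\in\{0,1\}^\infty$ and every $r\geq4$,
\[
\tfrac12(\log r-\log\log r)^2\;\leq\;\log|B(\omega,r)|\;\leq\;\tfrac12(\log r+5)^2.
\]
In particular, all the graphs $X_\omega\cong\gr_\omega$ have intermediate growth.
\end{thm}
\begin{proof}
For the lower bound, let $k=\lfloor\log r-\log\log r\rfloor+1$. Then $1\leq k\leq\log r$ and $2^{k-1}\leq r/\log r$, so $k2^{k-1}\leq r$. By Lemma~\ref{lemma_diam}, every word of length $t_k$ is a prefix of some vertex of $B(\omega,r)$. Hence $\log|B(\omega,r)|\geq t_k\geq k^2/2$.

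For the upper bound, let $k=\lfloor\log r\rfloor+2$, so that $2r<2^k$. By Lemma~\ref{lemma_sep}, the ball meets at most one level greater than $t_k$. Lemma~\ref{lemma_count} then gives $\log|B(\omega,r)|\leq 2k+t_k\leq(k+3)^2/2$.

Both bounds say that $|B(\omega,r)|$ is of the form $r^{(\frac12+o(1))\log r}$, which is superpolynomial and subexponential.
\end{proof}

\section{The exact growth of the graphs $X_\omega$}

As in \cite{BCDN}, we write $f\prec g$ if, for some $C>0$, one has $f(r)\leq g(Cr)$ for all large $r$. We write $f\sim g$ if $f\prec g$ and $g\prec f$. We now show that the lower bound in Theorem~\ref{thm_main} is the true growth. For $\omega=0^\infty$ this can be read off from the estimates in \cite[Section~2]{BH}.

We use the function
\[
F(x)=\sum_{j\geq0}\frac{x^j}{j!\,2^{j(j-1)/2}},
\]
familiar from K.~Mahler's work on binary partitions \cite{Mah}. It is increasing for $x\geq0$, with $F(0)=1$ and $F'(x)=F(x/2)$. For integers $j,k\geq0$ we have $kj-j(j-1)/2=t_k-(k-j)(k-j+1)/2\leq t_k$, and therefore
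\begin{equation}\label{eq_F}
F(k2^k)\leq 2^{t_k}\sum_{j\geq0}\frac{k^j}{j!}\leq2^{t_k+2k}.
\end{equation}
The next lemma is a sharper form of Lemma~\ref{lemma_sep}.

\begin{lemma}\label{lemma_sharp}
If $u,v$ are vertices of $\gr_\omega$ with $\ell(u)<\ell(v)$, then $2^{\ell(u)}\leq F(2d(u,v))$.
\end{lemma}
\begin{proof}
We use induction on $m=d(u,v)$. Let $u=w_0,w_1,\ldots,w_m=v$ be a geodesic. If an interior vertex $w$ has $\ell(w)>\ell(u)$ or $\ell(w)=\ell(u)$, it suffices to apply the induction hypothesis to $(u,w)$ or to $(w,v)$, respectively.

So let all interior vertices have level less than $\ell(u)$. If $(w_i,w_{i+1})$ is a $b$-edge, then both its ends are interior. The induction hypothesis for $(w_i,u)$ and $(w_{i+1},v)$ bounds its span by $F(2\min\{i,m-1-i\})$. The same bound holds for $a$-edges, because $F\geq1$. Since $u-v$ is a nonzero multiple of $2^{\ell(u)-1}$, we get
\[
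2^{\ell(u)-1}\leq\sum_{i=0}^{m-1}F(2\min\{i,m-1-i\})\leq2\int_0^{m/2}F(2x)\,dx=\frac{F(2m)-1}{2}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_exact}
Put $\lambda(r)=\log r-\log\log r$. For every $\omega\in\{0,1\}^\infty$ and every $r\geq4$,
\[
\tfrac12\lambda(r)^2\leq\log|B(\omega,r)|\leq\tfrac12(\lambda(r)+11)^2.
\]
Consequently, $|B(\omega,r)|\sim2^{\frac12(\log r-\log\log r)^2}$.
\end{thm}
\begin{proof}
Only the upper bound remains to be proved. Let $k=\lceil\lambda(r)\rceil+3$. Then $k\geq\frac12\log r$ and $2^k\geq8r/\log r$, so that $4r\leq k2^k\leq2^{2k}$. By Lemma~\ref{lemma_sharp} and \eqref{eq_F}, every level $n$ met by the ball, except the highest one, satisfies $2^n\leq F(4r)\leq2^{t_k+2k}$. Lemma~\ref{lemma_count} gives
\[
\log|B(\omega,r)|\leq4k+t_k+2k\leq\tfrac12(k+7)^2\leq\tfrac12(\lambda(r)+11)^2.
\]
The last assertion follows because $\lambda(r)+11\leq\lambda(2^{12}r)$ for large $r$.
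\end{proof}

For each fixed $C$ one has $\lambda(Cr)<\log r$ when $r$ is large. So the lower bound $r^{\frac12\log r}$, which appears in the proof in \cite{BCDN} and is quoted in \cite{MS}, does not hold literally in the sense of $\prec$. It should be read as $r^{(\frac12-o(1))\log r}$. The diameter estimate from which it is derived there gives the lower bound of Theorem~\ref{thm_main}, up to equivalence.

\section{The isomorphism problem for the graphs $X_\omega$}

Two sequences are \emph{cofinal} if they agree from some position on, and \emph{anticofinal} if they disagree at every position from some point on. Isomorphisms below are those of unlabeled graphs. The following theorem, and the use of triangles to recognize the $a$-edges, are from \cite{BCDN}. Dyadic coordinates replace the rest of the argument given there.

\begin{thm}\label{thm_isom}
One has $X_\omega\cong X_{\omega'}$ exactly when $\omega$ and $\omega'$ are cofinal or anticofinal. The group $\Aut(X_\omega)$ has order $2$ if $\omega$ is eventually constant, and is trivial otherwise.
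\end{thm}
\begin{proof}
Negation preserves levels, so it is an isomorphism $\gr_\omega\to\gr_{-\omega}$. We claim that every isomorphism $\varphi\colon\gr_\omega\to\gr_{\omega'}$ is either $v\mapsto v$ or $v\mapsto-v$.

In a triangle, the largest span is the sum of the other two, so the spans are $2^i,2^i,2^{i+1}$. An end of the longest edge meets edges of two different spans, and this forces $i=0$. Hence the triangles are the sets $\{v-1,v,v+1\}$ with $v$ even. An odd vertex lies in two triangles and an even vertex in one, so $\varphi$ preserves parity. It therefore preserves the $a$-edges, which are the edges joining vertices of opposite parity. Thus $\varphi(v)=\pm v+c$ for some $c\in\Z_2$. Then $\varphi$ preserves spans, and hence levels. For every $n$ some vertex is divisible by $2^n$, so $2^n$ divides $c$. Hence $c=0$, as claimed.

It follows that $\gr_\omega\cong\gr_{\omega'}$ if and only if $\omega'\in\pm\omega+\Z$. Cofinal sequences differ by an integer, and complementing all letters of $\omega$ gives $-1-\omega$. Conversely, adding $1$ changes only finitely many letters, except that it takes $1^\infty$ to $0^\infty$. So $\omega'\in\pm\omega+\Z$ means that $\omega$ and $\omega'$ are cofinal or anticofinal. Finally, negation preserves $\omega+\Z$ if and only if $2\omega\in\Z$, that is, $\omega\in\Z$. The integers are precisely the eventually constant sequences.
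\end{proof}

\end{document}
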